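\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{{\rm D}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\K}{\mathcal K}
\newcommand{\B}{\mathcal B}
\newcommand{\NN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[Resonance at zero]{Resonance at zero in superlinear\\ fractional $p$-Laplacian problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Dirichlet problem $(-\Delta)^s_pu=\lambda|u|^{p-2}u+g(x,u)$, where $g$ is subcritical, negligible at zero, and satisfies the Ambrosetti--Rabinowitz condition. A non-zero solution is known to exist for every $\lambda$, provided the primitive of $g$ has constant sign near zero whenever $\lambda$ is one of the variational eigenvalues $\lambda_k$. We remove this proviso at $\lambda_1$ and show that it cannot be removed in general. For $p=2$, in every Lipschitz domain and for every $k\ge2$, there is a reaction for which the problem with $\lambda=\lambda_k$ has only the zero solution. For every $p>1$, the same happens at $\lambda_2$ in a smooth dumbbell.
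\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{General overview}
Fix $N\ge2$, $0<s<1<p<\infty$, and a bounded Lipschitz domain $\Omega\subset\R^N$. This paper concerns the problem
\begin{equation}\label{prob}
\begin{cases}
(-\Delta)^s_p\,u=\lambda|u|^{p-2}u+g(x,u)&\text{in }\Omega\\
u=0&\text{in }\R^N\setminus\Omega,
\end{cases}
\end{equation}
where $\lambda\in\R$. With $p^*_s=Np/(N-sp)$ if $sp<N$ and $p^*_s=\infty$ otherwise, the assumptions are:
\begin{itemize}
\item[${\bf H}$] $g$ is a Carath\'eodory function with primitive $G(x,t)=\int_0^tg(x,\tau)\dd\tau$, and
\begin{itemize}
\item[$(i)$] $|g(x,t)|\le C(1+|t|^{r-1})$ for some $r\in(p,p^*_s)$;
\item[$(ii)$] $0<\mu G(x,t)\le g(x,t)t$ for $|t|\ge R$, for some $\mu>p$ and $R>0$;
\item[$(iii)$] $g(x,t)=o(|t|^{p-1})$ as $t\to0$, uniformly in $x$.
\end{itemize}
\end{itemize}
The zero function solves \eqref{prob}, and one asks for a second solution.

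Below the first eigenvalue, the method of {\sc Ambrosetti \& Rabinowitz} \cite{AR} provides one. For the Laplacian, {\sc Li \& Willem} \cite{LW} treated every $\lambda$ by local linking, assuming that $G$ has constant sign near zero when $\lambda$ is an eigenvalue. For the $p$-Laplacian, {\sc Degiovanni \& Lancelotti} \cite{DL} treated every $\lambda$ under a global sign condition. {\sc Degiovanni, Lancelotti \& Perera} \cite{DLP} reduced it to a local one, needed only at the eigenvalues $\lambda_k$ defined by the cohomological index (see also {\sc Perera \& Sim} \cite{PS}).

The nonlocal theorem is due to {\sc Iannizzotto, Liu, Perera \& Squassina} \cite[Theorem 4.1]{ILPS}. It states that, under ${\bf H}$, problem \eqref{prob} has a non-zero solution if either $\lambda\notin\{\lambda_k:k\ge1\}$, or
\begin{equation}\label{sign}
G\ge0\ \text{ in }\Omega\times[-\delta,\delta]\qquad\text{or}\qquad G\le0\ \text{ in }\Omega\times[-\delta,\delta]
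\end{equation}
for some $\delta>0$.

Condition \eqref{sign} serves only to produce a non-trivial critical group at zero. Superlinear problems are commonly expected to have large solutions whatever happens near zero (see {\sc Li \& Li} \cite{LL} for a recent discussion of the local case). It is therefore natural to ask whether ${\bf H}$ alone suffices.

We answer this question for all $N$, $s$ and $p$. Let $\mathcal E(\Omega)$ be the set of those $\lambda$ for which, for some $g$ satisfying ${\bf H}$, problem \eqref{prob} has only the zero solution. We prove that
\begin{align}
&\mathcal E(\Omega)\subseteq\{\lambda_k:k\ge2\}&&\text{for every $p$ and every $\Omega$,}\label{R1}\\
&\mathcal E(\Omega)=\{\lambda_k:k\ge2\}&&\text{for $p=2$ and every $\Omega$,}\label{R2}\\
&\lambda_2\in\mathcal E(\Omega)&&\text{for every $p$ and some smooth domain $\Omega$.}\label{R3}
\end{align}
Thus the sign condition can be dropped at $\lambda_1$, and the resulting existence theorem is optimal. In the counterexamples $g$ is continuous, and $g(x,t)t$ is comparable to $|t|^r$ at infinity, with $r>p$ as close to $p$ as one wishes.

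The construction uses the homogeneous equations
\begin{equation}\label{jump}
(-\Delta)^s_p\,u=a(x)(u^+)^{p-1}-b(x)(u^-)^{p-1},
\end{equation}
whose local versions go back to the work of {\sc Ambrosetti \& Prodi} \cite{AP}, {\sc Fu\v c\'ik} \cite{F} and {\sc Dancer} \cite{D} on jumping nonlinearities. We find a path of coefficients $(a,b)$ from $(\lambda,\lambda)$ to $(+\infty,+\infty)$ along which, after the starting point, \eqref{jump} has only the zero solution. The reaction then follows this path slowly as $|u|$ grows. To obtain ${\bf H}(ii)$, the path is made eventually increasing, with estimates that are uniform at all scales.

\subsection{Plan of the paper}
\begin{itemize}
\item Section \ref{prel} fixes the notation, lists the results that we quote, and proves three local estimates.
\item Section \ref{first} treats {\em resonance at the first eigenvalue}. Theorem \ref{3main} gives \eqref{R1}.
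\item Section \ref{crit} contains a scale-invariant {\em nonexistence criterion} for small perturbations of \eqref{jump}, Theorem \ref{4main}.
\item Section \ref{cons} carries out the {\em construction of the reaction term}, given an initial piece of the path (Theorem \ref{5main}).
\item Section \ref{semi} supplies that piece in the {\em semi-linear case}. Theorem \ref{6main} gives \eqref{R2}.
\item Section \ref{quasi} supplies it in the {\em quasi-linear case}. Theorem \ref{7main} gives \eqref{R3}.
\end{itemize}

\section{Preliminaries}\label{prel}

Throughout, $t^\pm=\max\{\pm t,0\}$ and $B_\rho=B_\rho(0)$. Positive constants $c,C$ may change from line to line, and their dependence on $N,s,p$ is not recorded.

\subsection{Functional setting}
We write
\[J(t)=|t|^{p-2}t,\quad \D u=u(x)-u(y),\quad \K(x,y)=|x-y|^{-N-sp},\quad {\rm d}\nu=\K\dd x\dd y.\]
For a bounded open set $U$, let $X(U)$ consist of the functions in $W^{s,p}(\R^N)$ that vanish a.e.\ outside $U$. Its norm and the operator $A=(-\Delta)^s_p$ are given by
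\[\|u\|^p=\iint|\D u|^p\dd\nu,\qquad\langle Au,v\rangle=\iint J(\D u)\,\D v\dd\nu.\]
Equations and inequalities in $U$ are meant weakly, with test functions in $X(U)$. {\em Rescaling} $B_\rho(z)$ to $B_1$ means passing to $u(z+\rho\,\cdot)$, which multiplies $Au$ by $\rho^{sp}$.

As in \cite{ILPS}, $\lambda_k=\inf_M\sup_{u\in M}\|u\|^p/\|u\|_p^p$, where $M$ ranges over the closed symmetric subsets of the unit sphere of $X(\Omega)$ with $\mathbb Z_2$-cohomological index at least $k$. Such a set admits no odd continuous map into $\R^{k-1}\setminus\{0\}$. For $p=2$ the $\lambda_k$ are the usual eigenvalues.

A pair $(a,b)\in L^\infty(U)^2$ is called {\em nonresonant} if \eqref{jump} has only the zero solution in $X(U)$.

\subsection{Known results}

\begin{prop}\label{known}\
\begin{itemize}
\item[$(i)$] $\lambda_1$ is simple and has a positive eigenfunction. If $0\ne u\in X(\Omega)$, $u\ge0$ and $Au\ge0$, then $u>0$ a.e.\ in $\Omega$ \cite[Propositions 2.2, 2.3]{ILPS}.
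\item[$(ii)$] Let $|f(x,t)|\le C(|t|^{p-1}+|t|^{r-1})$ with $p\le r<p^*_s$ and $r/p+r/p^*_s<2$. Then all solutions $u\in X(\Omega)$ of $Au=f(x,u)$ are bounded \cite[Theorem 3.1]{ILPS}.
\item[$(iii)$] If $u\in X(U)$ and $|u|,|Au|\le M$ in $U$, then $u$ is locally H\"older continuous in $U$, with bounds depending only on $M$ and the distance to $\partial U$. If $U$ is a ball, then $u\in C^s(\R^N)$ \cite[Proposition 2.5, Theorem 2.7]{IM}.
\item[$(iv)$] Let $u,v$ be bounded and of class $W^{s,p}$ near $\overline U$. If $Au\le Av$ in $U$ and $u\le v$ outside $U$, then $u\le v$. If $u=v$ near $\overline U$, then in $U$
\[Av(x)=Au(x)+2\int\big(J(u(x)-v(y))-J(u(x)-u(y))\big)\K(x,y)\dd y\]
\cite[Propositions 2.3, 2.4]{IM}. If $p\ge2$ and $\eta\in C_c^\infty(\R^N)$, then $A\eta$ is bounded \cite[Section 2]{IMS}.
\item[$(v)$] {\rm(Picone inequality)} $J(\D Z)\,\D(|\eta|^pZ^{1-p})\le|\D\eta|^p$ whenever $Z(x),Z(y)>0$ \cite{BF}.
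\end{itemize}
\end{prop}

\subsection{Three local estimates}
The first estimate says that a function cannot concentrate near its maximum.

\begin{lem}\label{max}
Let $u\in X(U)$, $Au=h\in L^\infty(U)$, and $0<t<\operatorname{ess\,sup}u$. Then
\begin{equation}\label{maxeq}
u(x)>t,\qquad 2\int\big((t-u(y))^+\big)^{p-1}\K(x,y)\dd y\le h(x)
\end{equation}
for all $x$ in a set of positive measure. At such a point $h(x)>0$. If also $h(x)\le M\rho^{-sp}$, then $|\{u>t/2\}\cap B_\rho(x)|\ge c(M,t)\rho^N$.
\end{lem}
\begin{proof}
Test with $(u-t)^+$ and discard the non-negative contribution of the pairs with $u(x),u(y)>t$. This gives \eqref{maxeq}. For the last claim, \eqref{maxeq} shows that $\{u\le t/2\}$ fills at most a fraction $CMt^{1-p}\theta^{sp}$ of $B_{\theta\rho}(x)$, and we take $\theta$ small.
\end{proof}

\begin{cor}\label{stable}
Let $(a_n,b_n)$ be uniformly bounded and converge a.e.\ in $U$ to a nonresonant pair, and let $\|e_n\|_\infty\to0$. For $n$ large, the equation $Au=a_n(u^+)^{p-1}-b_n(u^-)^{p-1}+e_n$ has no solution $u\in X(U)$ with $\|u\|_\infty=1$.
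\end{cor}
\begin{proof}
Such solutions $u_n$ would be bounded in $X(U)$, with $\|u_n\|_p\ge c$ by Lemma \ref{max}. A subsequence converges a.e.\ to some $u\ne0$, and $J(\D u_n)\rightharpoonup J(\D u)$ in $L^{p'}(\nu)$. So $u$ solves the limit equation, a contradiction.
\end{proof}

The next two lemmas are variants of the logarithmic lemma of {\sc Di Castro, Kuusi \& Palatucci} \cite{DKP} and of the weak Harnack inequality of {\sc Iannizzotto, Mosconi \& Squassina} \cite{IMS}. In both, $u_n\in X(U_n)$, $|u_n|\le1$, and $o(1)$ is uniform in $x$.

\begin{lem}\label{log}
There is $\beta_0=\beta_0(N,s,p)>0$ with the following property. Let $B_1\subset U_n$ and
\[Au_n\ge a_0\one_{E_n}(u_n^+)^{p-1}-o(1)\quad\text{in }B_1,\]
where $a_0$ is a constant, $E_n\subset B_{1/4}$ and $a_0|E_n|\ge\beta_0$. If $u_n^-\to0$ uniformly in $B_1$ and in $L^1_{\rm loc}(\R^N)$, then $u_n\to0$ in $L^1_{\rm loc}(\R^N)$.
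\end{lem}
\begin{proof}
Fix $\eta\in C^\infty_c(B_{1/2})$ with $0\le\eta\le1$ and $\eta=1$ in $B_{1/4}$, and set $\beta_0=2^p\|\eta\|^p$. If the conclusion fails, then along a subsequence $F_n=\{u_n>t\}\cap B_R$ has measure at least $t$, for some $t,R>0$.

Fix a small $\theta>0$. For $n$ large, $Z=u_n+\theta\ge\theta/2$ in $B_1$, so we may test with $\xi=\eta^pZ^{1-p}$. Where $Z(x),Z(y)>0$ we have $J(\D Z)\D\xi\le|\D\eta|^p$. The pairs with $x\in B_{1/2}$ and $Z(y)\le0$, and their transposes, have $\nu$-measure $o(1)$, and the integrand is bounded on them. If $x\in B_{1/4}$, $u_n(x)\le\theta$ and $y\in F_n$, we have the better bound
\[J(\D Z)\,\D\xi\le1-\Big(\frac{t-\theta}{2\theta}\Big)^{p-1}.\]
Hence, if $\theta$ is small enough in terms of $t,R,a_0$,
\[\langle Au_n,\xi\rangle\le\|\eta\|^p-2^{1-p}a_0\,|B_{1/4}\cap\{u_n\le\theta\}|+o(1).\]
By assumption, $\langle Au_n,\xi\rangle\ge2^{1-p}a_0|E_n\cap\{u_n>\theta\}|-o(1)$. Thus $2^{1-p}\beta_0\le\|\eta\|^p$, which is false.
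\end{proof}

\begin{lem}\label{harn}
Given $m,t,R>0$, there is $\theta>0$ with the following property. Suppose that $Au_n\le o(1)$ in $U_n\cap B_1$, that $u_n\le m+o(1)$ in $B_1$, that $(u_n-m)^+\to0$ in $L^1_{\rm loc}(\R^N)$, and that
\[|\{u_n\le m/2\}\cap(B_R\setminus B_1)|\ge t.\]
Then $u_n\le m-\theta$ in $B_{1/4}$ for $n$ large.
\end{lem}
\begin{proof}
Let $\psi\in X(B_{1/2})$ solve $A\psi=1$. It is bounded, and bounded away from zero in $B_{1/4}$ \cite[Proposition 2.8]{IM}. Choose $m_n\to m$ with $u_n\le m_n$ in $B_1$. Set $w=m_n-\eps\psi$ in $B_1$ and $w=u_n$ elsewhere. By Proposition \ref{known}$(iv)$, in $B_{1/2}$
\[Aw=-\eps^{p-1}+2\int_{B_1^c}\big(J(w(x)-u_n(y))-J(w(x)-m_n)\big)\K\dd y.\]
For $\eps$ small and $n$ large, this is uniformly close to $2\int_{B_1^c}J(m-u_n(y))\K\dd y\ge c(m,t,R)-o(1)$. So, for some $\eps=\eps(m,t,R)$ and $n$ large, $w>0$ in $B_1$ and $Aw\ge Au_n$ in $U_n\cap B_{1/2}$. By comparison, $u_n\le w$.
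\end{proof}

\section{Resonance at the first eigenvalue}\label{first}

Here standard Morse theory suffices to remove the sign condition.

\begin{thm}\label{3main}
If ${\bf H}$ holds and $\lambda\notin\{\lambda_k:k\ge2\}$, then \eqref{prob} has a non-zero solution.
\end{thm}
\begin{proof}
By \cite[Theorem 4.1]{ILPS} we may take $\lambda=\lambda_1$. Suppose that $0$ is the only solution. With $F(x,t)=\lambda_1|t|^p/p+G(x,t)$, set
\[\Phi(u)=\frac{\|u\|^p}p-\int_\Omega F(x,u)\dd x,\qquad\Phi_\pm(u)=\frac{\|u\|^p}p-\int_\Omega F(x,\pm u^\pm)\dd x.\]
Testing with $u^\mp$ shows that critical points of $\Phi_\pm$ solve \eqref{prob}. By ${\bf H}(i),(ii)$, $G$ is bounded below and $G(x,t)/|t|^p\to\infty$ as $|t|\to\infty$. In particular $\Phi_\pm$ are unbounded below.

Along a Palais--Smale sequence, computing $\mu\Phi_\pm(u_n)-\langle\Phi_\pm'(u_n),u_n\rangle$ gives $\|u_n\|^p\le C(1+\|u_n^\pm\|_p^p)$. If $\|u_n\|\to\infty$, then a subsequence of $u_n^\pm/\|u_n\|$ has a non-zero limit. Fatou's lemma gives $\Phi_\pm(u_n)/\|u_n\|^p\to-\infty$, which is absurd. So the sequence is bounded, and $\Phi_\pm$ satisfy the Palais--Smale condition as in \cite[Proposition 2.1]{ILPS}.

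By the mountain pass theorem, $0$ is a local minimizer of neither $\Phi_+$ nor $\Phi_-$. Since $\Phi(\pm u^\pm)\le\Phi_\pm(u)$, there are arbitrarily small $v_+\ge0\ge v_-$ with $\Phi(v_\pm)<0$.

On the hyperplane $\{\int u=0\}$ the Rayleigh quotient has a minimum larger than $\lambda_1$, while $\int G(x,u)\dd x=o(\|u\|^p)$. Hence, within a small open ball $V$ about $0$, we have $\Phi>0$ at all non-zero points of this hyperplane. Write $\Phi^c=\{\Phi\le c\}$. Then small $v_+$ and $v_-$ lie in different path components of $\Phi^0\cap V\setminus\{0\}$.

By \cite[Lemma 4.2]{ILPS}, whose argument goes back to {\sc Wang} \cite{W}, $\Phi$ satisfies the Palais--Smale condition and $\Phi^\eta$ is contractible for some $\eta<0$. By the second deformation theorem \cite{C}, $X(\Omega)$ deformation retracts onto $\Phi^0$, and $\Phi^0\setminus\{0\}$ onto $\Phi^\eta$. By excision, $H_1(\Phi^0\cap V,\Phi^0\cap V\setminus\{0\})=0$, so the map
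\[H_0(\Phi^0\cap V\setminus\{0\})\to H_0(\Phi^0\cap V)\]
is injective. But the retraction onto $\Phi^0$ is continuous and fixes $0$. For $v_\pm$ small, it maps the segment $[v_-,v_+]$ to a path joining $v_-$ and $v_+$ in $\Phi^0\cap V$. This is a contradiction.
\end{proof}

\section{A nonexistence criterion}\label{crit}

In this section $a$ is very large on a set $T$ and small away from it, which forces $u^+$ to be negligible. The coefficient $b$ is large on balls away from $T$, which then forces $u^-$ to be negligible too. Set $\beta=\beta_0/|B_{1/4}|$.

\begin{definition}
Let $U$ be a bounded open set and $0<\delta<1\le\Lambda$. A pair $(a,b)$ of bounded non-negative functions on $U$ is {\em $(\Lambda,\delta)$-admissible} if there are $\ell>0$, $K\ge\delta^{-1}\ell^{-sp}$ and a non-empty measurable set $T\subset U$ such that, with $d=\dist(\cdot,T)$:
\begin{itemize}
\item[${\bf A}_1$] for all $x\in T$,
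\begin{itemize}
\item[$(i)$] if $0<\rho\le\ell$, there is a ball $B_{4r}(z)\subset U\cap B_\rho(x)$ with $|T\cap B_r(z)|\ge\rho^N/\Lambda$;
\item[$(ii)$] if $\rho\ge\ell$, then $|(T\cup U^c)\cap B_\rho(x)|\ge\rho^N/\Lambda$;
\item[$(iii)$] if $0<\eps<1$, then $|\{y\in U\cap B_\ell(x):\dist(y,\partial U)<\eps\ell\}|\le\Lambda\eps\ell^N$;
\end{itemize}
\item[${\bf A}_2$] $K\one_T\le a\le\Lambda K$, and $a\le\delta d^{-sp}$ wherever $d>K^{-1/(sp)}$;
\item[${\bf A}_3$] if $b(x)>0$, there is a ball $B_\rho(z)\subset U$ with $\rho\ge\ell$, $|x-z|\le\Lambda\rho$ and $b(x)\le\Lambda\rho^{-sp}$, on which $d\ge\rho$ and $b\ge\beta\rho^{-sp}$.
\end{itemize}
\end{definition}

\begin{thm}\label{4main}
For every $\Lambda\ge1$ there is $\delta>0$, independent of $U$, with the following property. Let $(a,b)$ be $(\Lambda,\delta)$-admissible, and let $e$ vanish on $\{b=0\}$ and satisfy $|e|\le\delta\max\{\ell,\sup_Ud\}^{-sp}$. Then
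\[Au=a(u^+)^{p-1}-b(u^-)^{p-1}+e\]
has no solution $u\in X(U)$ with $\|u\|_\infty=1$. In particular, $(a,b)$ is nonresonant.
\end{thm}
\begin{proof}
Suppose that there is a sequence of counterexamples with $\delta\to0$. We omit the index $n$ and rescale so that $\ell=1$; thus $K\to\infty$. Since $b\le\Lambda$, the right-hand side $h$ of the equation satisfies
\begin{equation}\label{hb}
K\one_T(u^+)^{p-1}-2\Lambda\le h\le2\Lambda K,\qquad h\le2\delta d^{-sp}\ \text{ where }d>K^{-1/(sp)}.
\end{equation}

{\em Step 1. We have}
\begin{equation}\label{near}
\lim_{\eps\to0}\ \limsup_n\ \sup_{x_0}\int_{B_1(x_0)\cap\{d<\eps\}}(u^+)^p\dd x=0.
\end{equation}
Fix a small $r>0$ and let $B_{4r}(z)\subset U$. Take a cut-off function $\eta\in C_c^\infty(B_{4r}(z))$ equal to $1$ in $B_{3r}(z)$. Since $1\le2-u\le3$, Young's inequality gives
\[J(\D u)\,\D\big((2-u)\eta^p\big)\le-\tfrac12|\D u|^p\max\{\eta(x),\eta(y)\}^p+C|\D\eta|^p.\]
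Testing with $(2-u)\eta^p$ and using \eqref{hb}, we get
\[\iint_{B_{3r}(z)^2}|\D u|^p\dd\nu+K\int_{T\cap B_{3r}(z)}(u^+)^{p-1}\dd x\le C_r.\]
If $x\in B_r(z)$ and $d(x)<\eps\le r$, then $|T\cap B_{2\eps}(x)|\ge\eps^N/\Lambda$. Hence
\[u^+(x)^p\le C\eps^{-N}\int_{T\cap B_{2\eps}(x)}\big(|\D u|^p+u^+(y)^{p-1}\big)\dd y.\]
So the integral of $(u^+)^p$ over $B_r(z)\cap\{d<\eps\}$ is at most $C_r(\eps^{sp}+1/K)$. By ${\bf A}_1(iii)$, the points within $4r$ of $\partial U$ contribute at most $Cr$ to the integral in \eqref{near}. The others are covered by $C_r$ balls $B_r(z)$ as above. Let $n\to\infty$, then $\eps\to0$, then $r\to0$.

{\em Step 2. For each $\eps>0$, $u^+\to0$ uniformly on $\{d\ge\eps\}$.}
Let $m(\eps)=\limsup_n\sup_{\{d\ge\eps\}}u^+$, and suppose that $m=\sup_\eps m(\eps)>0$. By \eqref{near}, the averages of $(u-m)^+$ and of $u^+\one_T$ tend to zero, uniformly over all balls of radius bounded below.

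Fix $\eps$ with $m(\eps)>0$. Along a subsequence, pick $x\in U$ with $d(x)\ge\eps$ and $u(x)\to m(\eps)$, and set $\rho=d(x)/2$. In $B_\rho(x)\cap U$ we have $u\le m+o(1)$ and $h\le2\delta\rho^{-sp}$. The annulus $B_{5\rho}(x)\setminus B_\rho(x)$ contains a ball of radius $\rho$ centered in $T$. By ${\bf A}_1$, the annulus therefore meets $\{u\le m/2\}$ in measure at least $\rho^N/(2\Lambda)$ for $n$ large.

After rescaling, Lemma \ref{harn} gives $m(\eps)\le m-\theta$ with $\theta$ independent of $\eps$. This contradicts the definition of $m$. So $m=0$. With \eqref{near}, it follows that the averages of $u^+$ over balls of radius at least $1$ tend to zero uniformly.

{\em Step 3. We have $\liminf_n\|u^-\|_\infty>0$.}
Otherwise, along a subsequence, $\|u^-\|_\infty\to0$ and $\sup u=1$. Take $x$ as in Lemma \ref{max} with $t=1/2$. By Step 2, $\varrho=\max\{d(x),K^{-1/(sp)}\}\to0$. By \eqref{hb}, $h(x)\le2\Lambda\varrho^{-sp}$, so
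\begin{equation}\label{mass}
|\{u>1/4\}\cap B_\varrho(x)|\ge c\varrho^N.
\end{equation}
Apply ${\bf A}_1(i)$ at a point of $T\cap B_{2\varrho}(x)$, with $\rho=M\varrho$ and $M$ fixed. The resulting ball $B_{4r}(z)$ has $c\rho\le4r\le\rho$. After rescaling it to $B_1$, \eqref{hb} gives
\[Au\ge(cM)^{sp}\one_E(u^+)^{p-1}-o(1),\qquad E\subset B_{1/4},\quad|E|\ge1/\Lambda.\]
For $M$ large in terms of $\Lambda$, Lemma \ref{log} applies and contradicts \eqref{mass}.

{\em Step 4.} By Step 3, Lemma \ref{max} applies to $-u$ with a fixed $t>0$. It gives a point $x$ with $u(x)<-t$ and $h(x)<0$, hence $b(x)>0$. Let $B_\rho(z)$ be as in ${\bf A}_3$. Then $|e|\le\delta\rho^{-sp}$ and $-h(x)\le2\Lambda\rho^{-sp}$, so
\[|\{u<-t/2\}\cap B_\rho(x)|\ge c\rho^N.\]
After rescaling $B_\rho(z)$ to $B_1$, the function $v=-u$ satisfies $Av\ge\beta(v^+)^{p-1}-2\delta$ in $B_1$. By Step 2, $v^-\to0$ uniformly in $B_1$ and in $L^1_{\rm loc}$. Lemma \ref{log} gives $v\to0$ in $L^1_{\rm loc}$, which contradicts the last display.
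\end{proof}

\section{Construction of the reaction term}\label{cons}

We write $[t]=\min\{t^+,1\}$ and $\chi(S,\eta)=[1-\dist(\cdot,S)/\eta]$. The following hypothesis on $\Omega$ and $\lambda$ will be verified in Sections \ref{semi} and \ref{quasi}.
\begin{itemize}
\item[${\bf H}_5$] There are $\eps_0>0$, functions $\zeta,b_*\in C(\overline\Omega)$, a closed cube $Q\subset\Omega$ of side $\ell_0$, and a non-empty finite union of open balls $S\Subset\Omega\setminus Q$, such that $\dist(Q,\partial\Omega)\ge4N\ell_0$, $b_*\ge\beta(\ell_0/4)^{-sp}\one_Q$, and:
\begin{itemize}
\item[$(i)$] for $0<\eps\le\eps_0$ and $0\le\gamma\le1$, no $u\in X(\Omega)$ with $\|u\|_\infty=1$ solves
\begin{equation}\label{small}
Au=\lambda J(u)+\eps\zeta|u|^{p-1+\gamma};
\end{equation}
\item[$(ii)$] for $K$ large and $0<\eta\le K^{-1/(sp)}$, a path of nonresonant pairs in $C(\overline\Omega)^2$ joins $(\lambda+\eps_0\zeta,\lambda-\eps_0\zeta)$ to $(K\chi(S,\eta),b_*)$.
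\end{itemize}
\end{itemize}

\begin{thm}\label{5main}
Assume ${\bf H}_5$. For every $r>p$ close enough to $p$, there is $g\in C(\overline\Omega\times\R)$ satisfying ${\bf H}$ such that \eqref{prob} has only the zero solution. Moreover, $c|t|^r\le g(x,t)t\le C|t|^r$ for $|t|$ large, and $g(x,t)=c\,\zeta(x)|t|^{p-1+\gamma}$ for $|t|$ small, with $\gamma>0$.
\end{thm}

\subsection{The geometry}
Since $\Omega$ is Lipschitz, $\Omega\cap B_\rho(x)$ contains a ball of radius $c\rho$ whenever $x\in\Omega$ and $\rho\le\diam\Omega$. Also, the path distance $\dist_\Omega$ is comparable to the Euclidean one.

Let $L$ be a large even integer. Until $L$ is fixed, constants depend on the data of ${\bf H}_5$ but not on $L$ or $j$. Set
\[\ell_j=\ell_0L^{-j},\qquad\Gamma=L^{sp},\qquad\omega_j=\ell_j^{-sp},\qquad K_j=\Gamma^{1/2}\omega_j.\]
Choose coordinates with $Q=[0,\ell_0]^N$. Let $\iota_j=1$ for $j$ even and $\iota_j=2$ for $j$ odd. A {\em $j$-cube} is a set $\ell_j(m+[0,1)^N)$ with $m\in\mathbb Z^N$, and it is {\em even} or {\em odd} according to the parity of $m_{\iota_j}$.

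Let $H_0=[0,\ell_0)^N$. For $j\ge1$, let $H_j$ be the union of the even $j$-cubes at distance at least $4N\ell_j$ from $\Omega^c$. For some $C_1$, every point of $\Omega$ is within path distance $C_1\ell_j$ of all points of some $j$-cube of $H_j$.

For $0\le\theta\le1$, let $H_j(\theta)$ be the set of $x\in H_j$ such that $x_{\iota_j}/\ell_j$ has fractional part less than $\theta$. Finally, set
\[T_j=\Omega\setminus H_j\quad(j\ge0),\qquad T_j(\theta)=T_j\setminus H_{j-1}(\theta)\quad(j\ge1).\]
As $\theta$ decreases from $1$ to $0$, the set $T_j(\theta)$ increases from $T_j\cap T_{j-1}$ to $T_j$.

\begin{lem}\label{geo}
The sets $T_j$ and $T_j(\theta)$ satisfy ${\bf A}_1$ in $\Omega$ for every $\ell\le\ell_0$, with $\Lambda$ independent of $\ell,j,\theta,L$. The distance to $T_j(\theta)$ is at most $\ell_j$ on $T_{j-1}$ and at most $2\ell_{j-1}$ on $\Omega$. The Hausdorff distance between $T_j(\theta)$ and $T_j(\theta')$ is at most $\ell_{j-1}|\theta-\theta'|$.
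\end{lem}
\begin{proof}
Condition ${\bf A}_1(iii)$ holds because $\Omega$ is Lipschitz. It suffices to prove ${\bf A}_1(i)$ for all $\rho\le\diam\Omega$, since ${\bf A}_1(ii)$ then follows. This is clear for $T_0$. Let $x\in T_j(\theta)$.

Suppose that $\rho\le\ell_j$. If $\dist(x,\partial\Omega)\le2N\ell_j$, then $\Omega\cap B_\rho(x)\subset T_j(\theta)$. Otherwise $x$ lies in a cube of side $\ell_j$ contained in $T_j(\theta)$. Indeed, if $x\notin H_{j-1}$ we take its $j$-cube. If $x\in H_{j-1}$, its $j$-cube is odd, and we translate it in the direction $e_{\iota_{j-1}}$ until $x$ is on its lower face. The translate misses $H_{j-1}(\theta)$, and it misses $H_j$ because $\iota_j\ne\iota_{j-1}$.

Suppose that $C\ell_j\le\rho\le\ell_{j-1}$. The same argument with $(j-1)$-cubes gives a ball of radius $c\rho$ in $B_\rho(x)\cap\Omega\setminus H_{j-1}(\theta)$. Odd $j$-cubes fill a fixed fraction of the concentric ball of radius $c\rho/4$.

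If $\rho\ge C\ell_{j-1}$, take a ball of radius $c\rho$ in $\Omega\cap B_\rho(x)$, and use the points whose $j$-cube and $(j-1)$-cube are both odd. The remaining values of $\rho$ are covered by enlarging $\Lambda$.

Translation by $\ell_{j-1}e_{\iota_{j-1}}$ maps $H_{j-1}$ into $T_{j-1}$. Since $L$ is even, translation by $\ell_je_{\iota_j}$ maps $T_{j-1}\cap H_j$ into $T_j(1)$. For $\theta'<\theta$, translation by $(\theta-\theta')\ell_{j-1}e_{\iota_{j-1}}$ maps $T_j(\theta')\setminus T_j(\theta)$ into $T_j(\theta)$. This proves the other claims.
\end{proof}

\subsection{The path to infinity}
For $j\ge1$, divide $[4j-4,4j]$ into four {\em stages} of length one. During stage $i$, the number $\theta_{j,i}=[\tau-4j+5-i]$ grows from $0$ to $1$. Set $a^0=K_0\chi(T_0,\ell_1)$, $b^0=\omega_0$, and for $j\ge1$
\begin{align*}
a^j&=\theta_{j,1}\,K_j\,\chi\big(T_j(1-\theta_{j,4}),\ell_{j+1}\big),\\
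b^j&=\theta_{j,2}\,\omega_j\Big[1+\frac{\theta_{j,3}C_1\ell_{j-1}-\dist_\Omega(\cdot,H_{j-1})}{\ell_j}\Big].
\end{align*}
For $\tau\ge0$ define
\[a_\tau=\Gamma^{\tau/4-2}\omega_0+\max_{j\ge0}a^j,\qquad b_\tau=\Gamma^{\tau/4-2}\omega_0+4^{sp}\beta\max_{j\ge0}b^j.\]
In stage 1, $a$ rises outside $H_{j-1}\cup H_j$. In stage 2, $b$ rises on $H_{j-1}$. In stage 3, the new value of $b$ spreads over $\Omega$. In stage 4, the new value of $a$ spreads into $H_{j-1}\setminus H_j$.

\begin{lem}\label{path}
There is $\Lambda$, independent of $L$, such that for $L$ large all pairs $(a_\tau,b_\tau)$, $\tau\ge0$, are $(\Lambda,C\Gamma^{-1/2})$-admissible, with $\max\{\ell,\sup_\Omega d\}\le2\ell_{j-1}$ for $\tau\in[4j-4,4j]$. Moreover, a path of $(\Lambda,C\Gamma^{-1/2})$-admissible pairs in $C(\overline\Omega)^2$ joins $(K_0\chi(S,\ell_1),b_*)$ to $(a_0,b_0)$.
\end{lem}
\begin{proof}
Let $\tau\in[4j-4,4j]$. Then $a^i=b^i=0$ for $i>j$, while $a^i=K_i\chi(T_i,\ell_{i+1})$ and $b^i=\omega_i$ for $i<j$. Take $\ell=\ell_{j-1}/4$ in stage 1 and $\ell=\ell_j/4$ in the other stages, and
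\[(T,K)=\begin{cases}(T_{j-1},K_{j-1})&\text{if }\theta_{j,1}K_j\le K_{j-1},\\
(T_j(1-\theta_{j,4}),\,\theta_{j,1}K_j)&\text{otherwise.}\end{cases}\]
Then $K\ell^{sp}\ge c\Gamma^{1/2}$. Lemma \ref{geo} gives ${\bf A}_1$ and $d\le2\ell_{j-1}$ in $\Omega$.

We check ${\bf A}_2$. Clearly $K\one_T\le a_\tau\le2K$. Let $d(x)>K^{-1/(sp)}$. In the first case $d(x)>\ell_j$, so $a^{j-1}(x)=a^j(x)=0$. In the second case $d(x)>\ell_{j+1}$, so $a^j(x)=0$. If moreover $a^{j-1}(x)\ne0$, then $d(x)\le2\ell_j$, and so
\[a^{j-1}(x)\le\Gamma^{-1/2}\omega_j\le C\Gamma^{-1/2}d(x)^{-sp}.\]
All other terms in $a_\tau$ are at most $\Gamma^{-1/2}\omega_{j-1}\le C\Gamma^{-1/2}d(x)^{-sp}$.

For ${\bf A}_3$, put $\bar b=\max\{\omega_{j-1},b^j\}$. Given $x$, it suffices to find a cube in $\Omega\setminus T$ of side $\sigma\ge4\ell$, within distance $C\sigma$ of $x$, on which $\bar b\ge\sigma^{-sp}\ge\bar b(x)$. We then use the concentric ball of radius $\sigma/4$. There are four cases.
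\begin{itemize}
\item In stages 1--3, if $b^j(x)\le\omega_{j-1}$, take a nearest $(j-1)$-cube of $H_{j-1}$.
\item In stage 2, if $b^j(x)>\omega_{j-1}$, then $x$ is within $\ell_j$ of $H_{j-1}$. Take a nearest cube in $H_{j-1}$ of side $\sigma=(\theta_{j,2}\omega_j)^{-1/(sp)}\in[\ell_j,\ell_{j-1}]$.
\item In stage 3, if $b^j(x)>\omega_{j-1}$, a path in $\Omega$ of length less than $\theta_{j,3}C_1\ell_{j-1}+\ell_j$ joins $x$ to $H_{j-1}$. Follow it for a length $(C_1+1)\ell_j$. If it has reached $H_{j-1}$, take a $j$-cube there. Otherwise take a $j$-cube of $H_j$ within path distance $C_1\ell_j$ of the point reached. On either cube $b^j=\omega_j$.
\item In stage 4, $b^j\equiv\omega_j$, and we take a nearest $j$-cube of $H_j$.
\end{itemize}

For the last claim, note that $\Omega\setminus Q$ is a Lipschitz domain, connected because $N\ge2$. It is a finite union of sets $P_i$, each star-shaped with respect to a ball of center $z_i$ \cite[Section 1.1.9]{M}. Place a small homothetic copy of each $P_i$ inside $S$. Translate it within $\Omega\setminus Q$ until its center is $z_i$, and then dilate it to $P_i$.

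Let $S_t$, $0\le t\le1$, be the union of $S$ and these moving copies. The family $S_t$ is Hausdorff continuous and satisfies ${\bf A}_1$ uniformly, with $S_0=S$ and $S_1=\Omega\setminus Q$. The required path is
\[\big(t\Gamma^{-2}\omega_0+K_0\chi(S_t,\ell_1),\ (1-t)b_*+tb_0\big).\]
It is admissible with $T=S_t$, $K=K_0$, $\ell=\ell_0/4$, and the ball of radius $\ell$ concentric with $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{5main}]
Fix $L$ so large that Theorem \ref{4main} applies to the pairs in Lemma \ref{path}, and ${\bf H}_5(ii)$ applies with $K=K_0$ and $\eta=\ell_1$. Constants may now depend on $L$.

Extend $(a_\tau,b_\tau)$ to $[-1,0]$ by Lemma \ref{path}, to $[-2,-1]$ by ${\bf H}_5(ii)$, and to $\tau\le-2$ by
\[a_\tau=\lambda+\eps_0{\rm e}^{\tau+2}\zeta,\qquad b_\tau=\lambda-\eps_0{\rm e}^{\tau+2}\zeta.\]
This path is continuous in $C(\overline\Omega)^2$, and nonresonant for $\tau\ge-2$. All $a^j,b^j$ are non-decreasing in $\tau$. With Lemma \ref{geo}, this shows that for $\tau\ge0$ the path is locally Lipschitz and, a.e.,
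\begin{equation}\label{size}
c\,\Gamma^{\tau/4}\le a_\tau,\ b_\tau,\ \partial_\tau a_\tau,\ \partial_\tau b_\tau\le C\,\Gamma^{\tau/4}.
\end{equation}
For $\gamma>0$ small, set $r=p+(\gamma/4)\log\Gamma$, $f(x,0)=0$, and
\[f(x,t)=a_{\gamma\log|t|}(x)(t^+)^{p-1}-b_{\gamma\log|t|}(x)(t^-)^{p-1},\qquad g=f-\lambda J(t).\]
Then $g$ is continuous and has the stated behavior at zero and at infinity. This gives ${\bf H}(i),(iii)$.

By \eqref{size}, $|f(x,t)|/|t|^{p-1+c\gamma}$ is non-decreasing in $|t|\ge1$ on each half-line. Hence the primitive $F$ of $f$ satisfies $(p+c\gamma)F\le ft+C_\gamma$. Since $ft\ge c|t|^r$ for $|t|\ge1$, condition ${\bf H}(ii)$ holds with $\mu=p+c\gamma/2$.

Suppose that non-zero solutions $u$ exist for a sequence $\gamma\to0$. They are bounded by Proposition \ref{known}$(ii)$. Put $v=u/\|u\|_\infty$ and $\tau=\gamma\log\|u\|_\infty$. By ${\bf H}_5(i)$, $\tau>-2$. We have $Av=a_\tau(v^+)^{p-1}-b_\tau(v^-)^{p-1}+e$, where
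\[\|e\|_\infty\le\sup_{0<t\le1}t^{p-1}\big(\|a_{\tau+\gamma\log t}-a_\tau\|_\infty+\|b_{\tau+\gamma\log t}-b_\tau\|_\infty\big).\]
For any $t_0\in(0,1)$, the values $t\le t_0$ contribute at most $Ct_0^{p-1}\Gamma^{\tau/4}$. The values $t\ge t_0$ contribute $o(\Gamma^{\tau/4})$, by \eqref{size} and continuity. So $\|e\|_\infty=o(\Gamma^{\tau/4})$.

If $\tau$ has a finite limit point, this contradicts Corollary \ref{stable}. If $\tau\to\infty$, it contradicts Theorem \ref{4main}, because $b_\tau>0$ and $(2\ell_{j-1})^{-sp}\ge c\Gamma^{\tau/4}$ for $\tau\in[4j-4,4j]$.
\end{proof}

\section{Semi-linear case}\label{semi}

For $p=2$ we can determine $\mathcal E(\Omega)$ exactly.

\begin{thm}\label{6main}
Let $p=2$, let $\Omega$ be any bounded Lipschitz domain, and let $\lambda=\lambda_k$ with $k\ge2$. Then the conclusion of Theorem \ref{5main} holds, with $\zeta\ge0$. Consequently, \eqref{prob} has a non-zero solution for every $g$ satisfying ${\bf H}$ if and only if $\lambda\notin\{\lambda_k:k\ge2\}$.
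\end{thm}

We use two facts from the linear theory. First, let $v\in X(\Omega)$ and $Av=h\in L^\infty(\Omega)$. Then $v\in C(\R^N)$, and $\|v\|_\infty\le C\|h\|_q$ for $q>N/(2s)$. To see this, subtract the Riesz potential of $h$, and use the maximum principle and the boundary continuity in \cite{KKP}. Second, if $u\in H^s(\R^N)$ and $u=Au=0$ on a non-empty open set, then $u=0$ \cite[Theorem 1.2]{GSU}.

\begin{lem}\label{test}
Let $\psi\in X(\Omega)$ with $A\psi\in L^\infty(\Omega)$. If $b\psi\le A\psi\le a\psi$ in $\Omega$, and both inequalities are strict on a non-empty open set, then $(a,b)$ is nonresonant.
\end{lem}
\begin{proof}
Testing \eqref{jump} with $\psi$ gives $\int(a\psi-A\psi)u^++\int(A\psi-b\psi)u^-=0$. So $u$ vanishes on that open set, and by the equation so does $Au$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{6main}]
By Theorems \ref{3main} and \ref{5main}, it suffices to verify ${\bf H}_5$. Let $\varphi$ be a $\lambda$-eigenfunction. It is continuous and changes sign. Take $\zeta=\varphi^+$ and $\eps_0=1$. Testing \eqref{small} with $\varphi$ shows that $u$, and hence $Au$, vanishes on $\{\varphi>0\}$. This proves ${\bf H}_5(i)$.

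For small $\eps>0$, choose finite unions of open balls $S_\pm$ with
\[\{\pm\varphi\ge2\eps\}\subset S_\pm\Subset\{\pm\varphi>\eps\}.\]
Choose continuous functions $0\le\xi_\pm\le1$, equal to $1$ on $S_\pm$ and supported in $\{\pm\varphi>\eps\}$. Set $\xi_0=1-\xi_+-\xi_-$ and
\[P_t=(3\lambda\xi_++t\lambda\xi_0,\ 3\lambda\xi_-+t\lambda\xi_0),\qquad0\le t\le1.\]
The segment from $(\lambda+\zeta,\lambda-\zeta)$ to $P_1$ is nonresonant by Lemma \ref{test} with $\psi=\varphi$.

As $\eps\to0$ and $t\to t_0$, the pairs $P_t$ converge pointwise. The limit equals $(3\lambda,0)$ on $\{\varphi>0\}$ and $(0,3\lambda)$ on $\{\varphi<0\}$, so it is nonresonant by the same lemma. By Corollary \ref{stable}, all $P_t$ are nonresonant if $\eps$ is small.

Let $\psi\in X(\Omega)$ solve $A\psi=\lambda\varphi\one_{S_+\cup S_-}$. For $\eps$ small,
\[\|\psi-\varphi\|_\infty\le C\eps\,|\{0<|\varphi|<2\eps\}|^{1/q}\le\eps/2.\]
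Fix $\eps$ satisfying these requirements. Then $\psi/\varphi\ge1/2$ on $\{|\varphi|>\eps\}$. Therefore Lemma \ref{test} applies, with this $\psi$, to every pair such that
\[a\ge3\lambda\one_{S_+},\qquad b\ge3\lambda\one_{S_-},\qquad a=0\text{ on }\{\varphi\le\eps\},\qquad b=0\text{ on }\{\varphi\ge-\eps\}.\]
These pairs form a convex set containing $P_0$. Take $S=S_+$, a small cube $Q\subset S_-$, and a large multiple $b_*$ of $\xi_-$. The convex set then contains $(K\chi(S,\eta),b_*)$ for $K$ large and $\eta\le K^{-1/(2s)}$. This proves ${\bf H}_5(ii)$.
\end{proof}

\begin{rem}
In these examples $g\ge0$ near $t=0$. So \eqref{sign} cannot be weakened to the requirement that $G$ have constant sign on each side of $t=0$.
\end{rem}

\section{Quasi-linear case}\label{quasi}

For $p\ne2$, testing with an eigenfunction no longer gives an identity. We work instead near two distant balls, a configuration used for a different purpose by {\sc Brasco \& Parini} \cite{BP}.

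\begin{thm}\label{7main}
For all $N\ge2$ and $0<s<1<p<\infty$, there is a smooth bounded connected open set $\Omega\subset\R^N$ for which the conclusion of Theorem \ref{5main} holds with $\lambda=\lambda_2$.
\end{thm}

\subsection{The first eigenfunction of the ball}
Let $B=B_1$, with first eigenvalue $\lambda_B$ and eigenfunction $\phi>0$. Then $\phi\in C^s(\R^N)$. By simplicity and the rearrangement inequality (see \cite[Appendix A]{FS}), $\phi$ is radially non-increasing.

For any $U$, set $\kappa_U(x)=2\int_{U^c}\K(x,y)\dd y$, so that for $u,Y\in X(U)$
\begin{equation}\label{reg}
\langle Au,Y\rangle=\iint_{U^2}J(\D u)\,\D Y\dd\nu+\int_U\kappa_UJ(u)Y\dd x.
\end{equation}

\begin{lem}\label{ball}
We have $\int_B(\lambda_B-\kappa_B)\phi^{p-1}\dd x=0$. If $p>2$, then for every $x_0\in B$
\begin{equation}\label{strict}
I:=2\int_{\R^N}|\phi(x_0)-\phi(y)|^{p-2}\K(x_0,y)\dd y>\lambda_B\phi(x_0)^{p-2}.
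\end{equation}
\end{lem}
\begin{proof}
Test the equation for $\phi$ with $Y=[\dist(\cdot,B^c)/\eps]$. If $\D Y\ne0$, one of the two points is within $\eps$ of $\partial B$. Since $\phi\in C^s$, the double integral in \eqref{reg} is $O(\eps^{1-s})$. Letting $\eps\to0$ gives the first claim.

For the second, assume $I<\infty$ and write $\phi_0=\phi(x_0)$. The set $B_{3\rho}(x_0)\cap\{|y|>|x_0|+\rho\}$ contains a ball of radius $\rho$. By radial monotonicity and $I<\infty$, we get $\phi\ge\phi_0-\omega$ in $B_\rho(x_0)$, where $\omega=C\rho^{sp/(p-2)}$.

Fix $\eta\in C_c^\infty(B_{1/2})$ with $0\le\eta\le1=\eta(0)$. Let $v=\phi_0-\omega+2\omega\eta((\cdot-x_0)/\rho)$ in $B_\rho(x_0)$ and $v=\phi$ elsewhere. For $x\in B_{\rho/2}(x_0)$,
\[|J(v(x)-\phi(y))-J(\phi_0-\phi(y))|\le C\omega\big(|\phi_0-\phi(y)|^{p-2}+\omega^{p-2}\big).\]
Since $\omega^{p-1}\rho^{-sp}=O(\omega)$, Proposition \ref{known}$(iv)$ gives
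\[Av(x)=2\int_{B_\rho(x_0)^c}J(\phi_0-\phi(y))\K(x,y)\dd y+O(\omega).\]
Now $v\le\phi$ outside $B_{\rho/2}(x_0)$ and $v(x_0)>\phi(x_0)$, so $Av\le\lambda_B\phi^{p-1}$ cannot hold throughout this ball. Letting $\rho\to0$, dominated convergence gives
\[\lambda_B\phi_0^{p-1}\le2\int J(\phi_0-\phi(y))\K(x_0,y)\dd y<\phi_0I.\qedhere\]
\end{proof}

\subsection{Dumbbells}
Let $B_n^\pm=B\pm ne_1$. Choose smooth bounded domains $\Omega_n\supset B_n^+\cup B_n^-$, invariant under the reflection $x\mapsto\bar x$ across $\{x_1=0\}$, with $|\Omega_n\setminus(B_n^+\cup B_n^-)|\to0$. We pass to subsequences freely.

If $u_n\in X(\Omega_n)$ is bounded in norm, the translates $u_n(\cdot\pm ne_1)$ converge a.e.\ to a {\em profile} $(u',u'')\in X(B)^2$. By the Sobolev embedding and Fatou's lemma,
\begin{equation}\label{prof}
\|u_n\|_p^p\to\|u'\|_p^p+\|u''\|_p^p,\qquad\liminf\|u_n\|^p\ge\|u'\|^p+\|u''\|^p.
\end{equation}
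If $\|u_n\|_\infty=1$ and $Au_n$ is uniformly bounded, then the profile is non-zero by Lemma \ref{max}, and the convergence is locally uniform in $B$. Equations pass to the limit in $B$ as in Corollary \ref{stable}.

Let $\lambda=\lambda(n)$ be the minimum of the Rayleigh quotient among functions in $X(\Omega_n)$ that are odd in $x_1$. By symmetry, a minimizer $v=v_n$ is an eigenfunction. Testing the quotient with two copies of $\phi$ gives $\limsup\lambda(n)\le\lambda_B$. Normalizing in $L^\infty$ and passing to the profile, we find that $\lambda(n)\to\lambda_B$. After multiplication by constants, $v_n$ is uniformly bounded and has profile $(\phi,-\phi)$.

For $n$ large,
\begin{equation}\label{l3}
\lambda(n)<\lambda_3(\Omega_n).
\end{equation}
Otherwise there would be $u_n$ with $\int_{B_n^\pm}u_n=0$, $\|u_n\|_p=1$ and $\|u_n\|^p\le\lambda_B+o(1)$. By \eqref{prof}, the profile would be non-zero and consist of multiples of $\phi$ with zero mean, which is impossible.

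Set $V=\lambda-\kappa_{\Omega_n}$, and let $\Sigma^\pm$ be the closed balls of radius $\rho_0$ about $\pm ne_1$. For $n$ large, $\kappa_{\Omega_n}\ge c(1-\rho_0)^{-sp}$ outside $\Sigma=\Sigma^+\cup\Sigma^-$. Fix $\rho_0\in(1/2,1)$ so that, for $n$ large,
\[V<0\ \text{ in }\Omega_n\setminus\Sigma,\qquad\pm v\ge c\ \text{ in }\Sigma^\pm.\]
Fix a non-zero radial function $0\le\zeta_0\in C_c(B_{1/2})$, and set $\zeta=\zeta_0(\cdot-ne_1)-\zeta_0(\cdot+ne_1)$. The map
\begin{equation}\label{flip}
u(x)\mapsto-u(\bar x)
\end{equation}
preserves equation \eqref{small} and fixes $v$.

We compare solutions through the secant slope $m(\xi,\xi')=(J(\xi')-J(\xi))/(\xi'-\xi)$. It extends to a positive, continuous, $(p-2)$-homogeneous function on $\R^2\setminus\{0\}$, and we put $m(0,0)=1$.

Let $u$ solve \eqref{small} in $\Omega_n$, and let $t\in\R$. Write
\[h=\eps\zeta|u|^{p-1+\gamma},\quad z=tv,\quad w=u-z,\quad m=m(\D z,\D u),\quad m_0=m(z,u).\]
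By \eqref{reg}, for all $Y\in X(\Omega_n)$,
\begin{equation}\label{lin}
\B(w,Y):=\iint_{\Omega_n^2}m\,\D w\,\D Y\dd\nu-\int Vm_0wY\dd x=\int hY\dd x.
\end{equation}
If $\inf w<l\le0$, test with $(l-w)^+$ as in Lemma \ref{max}. This gives a point $x$ with
\begin{equation}\label{kato}
w(x)<l,\qquad2\int_{\Omega_n}m\,(w(y)-l)^+\K(x,y)\dd y\le V(x)m_0(x)|w(x)|-h(x).
\end{equation}
Necessarily $x\in\Sigma$, since the right-hand side is negative elsewhere.

\begin{lem}\label{slide}
For $n$ large, if $u\ne0$ is a bounded solution of \eqref{small} with $\eps>0$, then $u-tv$ takes both signs on $\Sigma$, for every $t\in\R$.
\end{lem}
\begin{proof}
By \eqref{flip}, it suffices to exclude $u\ge tv$ on $\Sigma$. If this holds for some $t$, it holds for $t_*=\min_{\Sigma^+}u/v$, because $v<0$ on $\Sigma^-$. By \eqref{kato} with $l=0$, we get $u\ge t_*v$ in $\Omega_n$.

For $t>t_*$, \eqref{kato} with $l=0$ holds at a point of $\Sigma^+$, where $h\ge0$. Its right-hand side is at most $o(1)$ as $t\downarrow t_*$. Fatou's lemma gives $u=t_*v$. Then $h=0$, which forces $t_*=0$ and $u=0$, a contradiction.
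\end{proof}

\begin{lem}\label{local}
There is $\eps_0>0$ such that ${\bf H}_5(i)$ holds in $\Omega_n$ for all large $n$.
\end{lem}
\begin{proof}
Otherwise there are solutions $u$ of \eqref{small} with $\|u\|_\infty=1$, $n\to\infty$ and $\eps\to0$. Their profile is $(\alpha\phi,\alpha'\phi)\ne0$. Lemma \ref{slide} with $t=(\alpha-\alpha')/2$ gives $\alpha'=-\alpha$.

Choose $t=t_n\to\alpha$ so that $w$ has the same integral over $B_n^+$ and over $B_n^-$. By the equations, $\|u\|^p$ and $\|z\|^p$ tend to $2\|\alpha\phi\|^p$. By \eqref{prof} applied to $(u+z)/2$ and uniform convexity, $\|w\|\to0$. Set
\[\sigma=\|w\|_\infty+\eps,\qquad W=w/\sigma,\qquad\NN(Y)^2=\iint_{\Omega_n^2}m(\D Y)^2\dd\nu+\int|V|m_0Y^2\dd x.\]
The function $V^+m_0$ is uniformly bounded and supported in $\Sigma$. So \eqref{lin} with $Y=W$ gives $\NN(W)\le C$. Since $m(\xi,\xi')\xi^2\le C(|\xi|^p+|\xi'|^p)$, we also have $\NN(z)\le C$.

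{\em Step 1. If $Y\in X(\Omega_n)$ and $\NN(Y)+\|Y\|_\infty$ is bounded, then}
\begin{equation}\label{approx}
\B(z,Y)\to0,\qquad\B(|z|,Y)\to0.
\end{equation}
The function $\Xi(\xi,\xi')=\big(m(\xi,\xi')\xi-(p-1)J(\xi)\big)^2/m(\xi,\xi')$ is continuous, $p$-homogeneous, and zero on the diagonal. Hence $\Xi\le\theta|\xi|^p+C_\theta|\xi-\xi'|^p$ for every $\theta>0$. As $\|w\|\to0$, we obtain
\[\iint_{\Omega_n^2}\Xi(\D z,\D u)\dd\nu+\int|V|\,\Xi(z,u)\dd x\to0.\]
The Cauchy--Schwarz inequality and the equation for $z$ now give $\B(z,Y)\to0$. In the same way, $\B(|z|,Y)=(p-1)E+o(1)$, where
\[E=\iint_{\Omega_n^2}J(\D z)\frac{\D|z|}{\D z}\,\D Y\dd\nu-\int V|z|^{p-1}Y\dd x,\]
and the first integrand is zero where $\D z=0$.

To estimate $E$, let $\Theta$ be the convex function with $\Theta(0)=0$ and $\Theta'(\xi)=\max\{-1,\min\{\xi/\eta,1\}\}$. The quotient $\D\Theta(z)/\D z$ lies between $\Theta'(z(x))$ and $\Theta'(z(y))$, so
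\[\Big|\D\big(\Theta'(z)Y\big)-\frac{\D\Theta(z)}{\D z}\,\D Y\Big|\le\|Y\|_\infty|\D\Theta'(z)|.\]
Testing the equation for $z$ with $\Theta'(z)$ gives
\[\iint_{\Omega_n^2}|J(\D z)|\,|\D\Theta'(z)|\dd\nu=\int VJ(z)\Theta'(z)\dd x.\]
In particular $V|z|^{p-1}$ is integrable, by monotone convergence. Now test with $\Theta'(z)Y$ and let $\eta\to0$. We get
\[|E|\le\|Y\|_\infty\int(\lambda-\kappa_{\Omega_n})|z|^{p-1}\dd x.\]
After translation, $\kappa_{\Omega_n}\to\kappa_B$ locally uniformly in $B$. By Fatou's lemma and Lemma \ref{ball}, the last integral has non-positive upper limit. This proves \eqref{approx}.

{\em Step 2. We have $\eps/\sigma\to0$, and hence $\|W\|_\infty\to1$.} By \eqref{lin} and \eqref{approx},
\[\frac\eps\sigma\int\zeta|u|^{p-1+\gamma}z\dd x=\B(W,z)\to0,\]
and the integral is bounded away from zero.

{\em Step 3. For some $c_0\in\R$, both translates of $W$ converge a.e.\ in $B$ to $c_0\phi$.}
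We use a ground state representation, as in {\sc Frank \& Seiringer} \cite{FS}. Fix $0<\theta<1$, and set $\psi=|z|+\theta$ and $Y=W^2/\psi$. Since $|\D Y|\le C_\theta(|\D W|+|\D z|)$ and $|Y|\le|W|/\theta$, Step 1 applies to $Y$.

The identity $(\D W)^2=\D\psi\,\D Y+\psi(x)\psi(y)(\D(W/\psi))^2$ gives
\[\iint_{\Omega_n^2}m\,\frac{\big(W(x)\psi(y)-W(y)\psi(x)\big)^2}{\psi(x)\psi(y)}\dd\nu=\B(W,W)-\B(|z|,Y)+\theta\int Vm_0Y\dd x.\]
By Steps 1 and 2, and since $\psi\ge c$ on $\Sigma$, the right-hand side is at most $C\theta+o(1)$.

Translate either ball to $B$. Then $\psi\to|\alpha|\phi+\theta$. On each compact subset of $P=\{(x,y)\in B^2:\phi(x)\ne\phi(y)\}$, the weight $m$ is bounded away from zero for $n$ large. As $\theta$ is arbitrary, $W(x)\phi(y)-W(y)\phi(x)\to0$ in $L^2_{\rm loc}(P)$, and so a.e.\ in $P$ along a subsequence.

By Fubini's theorem, there is $(y_1,y_2)\in P$ such that this convergence holds at $(y_1,y_2)$, and at $(x,y_i)$ for a.e.\ $x$ with $(x,y_i)\in P$. Assume that $W(y_1)\to c_0\phi(y_1)$. Every $x\in B$ has $\phi(x)\ne\phi(y_i)$ for some $i$, so $W\to c_0\phi$ a.e. By the choice of $t$, the constant is the same for both balls.

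{\em Step 4.} By \eqref{flip}, we may assume that either $c_0>0$, or $c_0=0$ and $\inf W\to-1$. By Lemma \ref{slide}, $\inf W<0$. So $\inf W\to-M$, with $c_0,M\ge0$ and $c_0+M>0$.

Apply \eqref{kato} with $l=(1-1/n)\inf w$ and divide by $\sigma$. After translation, the point $x\in\Sigma$ converges to some $x_0\in B$. By Step 2, the right-hand side converges to
\[(p-1)|\alpha|^{p-2}M\big(\lambda_B-\kappa_B(x_0)\big)\phi(x_0)^{p-2}.\]
On the left, $(W(y)-l/\sigma)^+\to c_0\phi(y)+M>0$ a.e.\ in $B$.

If $p\le2$, then $m\ge c$, and Fatou's lemma would make $\K(x_0,\cdot)$ integrable near $x_0$, which is false. If $p>2$, Fatou's lemma gives
\[2\int_B|\phi(x_0)-\phi(y)|^{p-2}\big(c_0\phi(y)+M\big)\K(x_0,y)\dd y\le M\big(\lambda_B-\kappa_B(x_0)\big)\phi(x_0)^{p-2}.\]
The left-hand side is positive, so $M>0$. Dropping $c_0\phi$ and dividing by $M$, we contradict \eqref{strict}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{7main}]
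We verify ${\bf H}_5(ii)$ in $\Omega_n$, with $\eps_0$ from Lemma \ref{local}. Call a bounded function $q$ on $B$ {\em low} if $q\le\lambda_B$ and $q\not\equiv\lambda_B$. Call it {\em high} if $q\ge0$ and $\int q\phi^p>\|\phi\|^p$.

If one of $a,b$ is high and the other is low, then $(a,b)$ is nonresonant in $B$. Indeed, let $b$ be low. Testing \eqref{jump} with $u^-$ gives $\|u^-\|^p\le\int b(u^-)^p$, so $u\ge0$. If $u\ne0$, then $u>0$ a.e. Testing with $\phi^p(u+\theta)^{1-p}$, using the Picone inequality, and letting $\theta\to0$, we get $\int a\phi^p\le\|\phi\|^p$. So $a$ is not high. The other case is symmetric.

Let $S=B_{1/4}(ne_1)$, and let $Q$ be a cube of side $\ell_0=1/(10N)$ centered at $-ne_1$. Let $b_*$ be the translate to $B_n^-$ of a fixed high function in $C_c(B_{1/2})$, chosen so that $b_*\ge\beta(\ell_0/4)^{-sp}$ on $Q$.

For $K$ large and $\eta\le K^{-1/(sp)}$, the pair $(K\chi(S,\eta),b_*)$ is $(\Lambda,C/K)$-admissible in $\Omega_n$, with $T=S$ and $\ell=\ell_0/4$. Here $\Lambda$ is independent of $n$, since $|\Omega_n|$ is bounded. By Theorem \ref{4main}, these pairs are nonresonant for $K\ge K_*$, with $K_*$ independent of $n$. They form a path-connected set.

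Fix $K\ge K_*$ and $\eta\le K^{-1/(sp)}$, independent of $n$, so that the first entry of $P_*=(K\chi(S,\eta),b_*)$ is high on $B_n^+$. Let $P_0=(\lambda+\eps_0\zeta,\lambda-\eps_0\zeta)$. Consider the segments from $P_0$ to $P_0+P_*$ and from $P_0+P_*$ to $P_*$.

As $n\to\infty$, every limit of pairs on these segments has $a$ high and $b$ low on the first ball, and the reverse on the second. Normalized solutions of \eqref{jump} would have a non-zero profile solving the limit equations, which is impossible. So both segments are nonresonant for $n$ large, and ${\bf H}_5$ holds.

Theorem \ref{5main} therefore applies to $\Omega_n$ and $\lambda(n)$. By Theorem \ref{3main}, $\lambda(n)=\lambda_k(\Omega_n)$ for some $k\ge2$, and \eqref{l3} gives $k=2$.
\end{proof}

\begin{rem}
Two questions are not settled here. For $p\ne2$, we do not determine $\mathcal E(\Omega)$ in an arbitrary domain. Also, our reactions depend on $x$ in an essential way, so the examples do not cover $g=g(t)$.
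\end{rem}

\end{document}
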